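\documentclass[12pt]{article}
\usepackage[round]{natbib}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\one}{\mathbf{1}}

\title{Characterizing Constant Function Market Makers\\ without Additive Representations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give an elementary proof of the two main characterizations of constant function market makers due to Schlegel, Kwa\'snicki and Mamageishvili. With more than two assets, independence and scale invariance characterize the constant elasticity market makers, while independence and translation invariance characterize the logarithmic scoring rule and constant sum market makers. The earlier proofs known to us rest on the additive representation theorem for separable orderings. We do not use or reprove that theorem. Instead, a short comparison with a third asset shows that, in suitable coordinates, the liquidity curves of every asset pair are convex or concave. Exchange rates therefore exist, and their consistency across three assets determines them. Neither smoothness nor convexity is assumed.
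\end{abstract}

\section{Introduction}
A constant function market maker (CFMM) is an automated market maker (AMM) that holds several assets and accepts the swaps that leave a given function of its inventory unchanged. The constant product rule of decentralized finance is of this kind, and so is the logarithmic scoring rule market maker (LMSR) of prediction markets~\citep{hanson2003}. \citet{SKM} trace both rules to one axiom, independence, by which the swaps available among some assets are unaffected by the holdings of the others. Their Theorem~1 states that, with more than two assets, the independent and scale invariant CFMMs are the constant inventory elasticity market makers (CEMMs), a class that includes the constant product rule. Their Theorem~3 states that the independent and translation invariant CFMMs are the LMSRs and the constant sum rules. We give a single elementary proof of both results (Theorems~\ref{scale} and~\ref{translation} below).

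For smooth trading functions with positive marginal prices the results are easy to explain. Taking logarithms turns scaling into translation. The marginal exchange rate $p_{A,B}$ between two assets then depends only on the gap $x_A-x_B$ between their inventories. Exchanging $A$ for $C$ directly or by way of $B$ gives the same rate, so
$$p_{A,C}(u+v)=p_{A,B}(u)\,p_{B,C}(v).$$
Hence the rates are exponential in the gap, and this determines the liquidity curves. The difficulty is that the axioms say nothing about the existence of exchange rates.

Our contribution is a short argument that supplies them. A curve that is neither convex nor concave contains three equally spaced collinear points, with arbitrarily small spacing. A third asset lets us extend such a triple to an infinite arithmetic progression on the curve. Letting the spacing tend to zero, we find that the curve is a line, which is a contradiction. Thus every curve is convex or concave. It therefore has one-sided derivatives everywhere, and these suffice for the argument of the previous paragraph.

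The proof relies on three standard facts:
\begin{enumerate}
\item Convex sets are connected, and the intermediate value theorem holds on them.
\item A convex function on $\R$ has one-sided derivatives, which are monotone and agree outside a countable set.
\item A monotone additive function on $\R$ is linear.
\end{enumerate}

After a discussion of earlier work, Section~\ref{model} sets up the model and Section~\ref{multiple} proves the two characterizations. Appendix~\ref{boundary} explains how independence has to be read when some inventories are zero.

\subsection{Related Work}
The model and the statements are those of \citet{SKM}. Their proof begins with the additive representation theorem \citep{debreu1960,krantz1971}, which makes the trading function equivalent to a sum $\sum_A\phi_A(I_A)$. They then derive a functional equation along a ray, convert it to a second-order differential equation in the smooth case, remove the smoothness assumption by convolution, and recover the summands by a further limit. For a different axiomatic treatment of CFMMs and their relation to prediction markets, see \citet{frongillo2023}.

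The underlying mathematics has a longer history. That additive homothetic utility has the power or logarithmic form goes back to \citet{burk1936}; see also \citet{rader1981}. Counterparts of both characterizations are known for social welfare orderings \citep{roberts1980,blackorby1982,moulin1988}. The shortest earlier argument we know comes from this tradition. An additive representation exists and is unique up to affine transformations, so scaling acts affinely on each $\phi_A$. The resulting functional equation is the one solved for homogeneous means in \citet[Theorem~84]{HLP}. This is brief once the representation theorem is granted, but that theorem contains most of the work. Its proof derives cancellation conditions, builds and refines grids of equally valued increments, and extends the resulting scales to the whole domain. None of these constructions occurs below. \citet{bohnenblust1940} characterizes $\ell^p$ norms by a related separability property. His setting assumes convexity and does not cover the constant product rule.

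Several of our ingredients are classical. The study of separability through marginal rates of substitution is due to \citet{leontief1947} and \citet{sono1961}. The equation for the exchange rates is Pexider's, and we solve it in the usual way \citep{aczel1966}. Measuring an inventory on the diagonal follows \citet{wold1943}. Reaching the diagonal by changing two coordinates at a time is borrowed from a well-known proof of the inequality of arithmetic and geometric means \citep[Chapter~II]{HLP}. The part that we have not found elsewhere is the direct proof of convexity or concavity, Step~2 of Proposition~\ref{core}.

\section{Model and Axioms}\label{model}
Let $\A$ be a finite set of assets. An {\bf inventory} is a vector $I\in\R_+^{\A}$. It is {\bf positive}, written $I>0$, if all its entries are. We write $\one$ for the vector of ones and $e_A$ for the unit vector of asset $A$. A {\bf trading function} is a map $f:\R_+^{\A}\to\R$ that is {\bf strictly increasing} in each variable on positive inventories and {\bf continuous} in the ordinal sense: the sets $\{I:f(I)\geq f(J)\}$ and $\{I:f(I)\leq f(J)\}$ are closed for every $J$. Two trading functions are {\bf equivalent} if they have the same level sets.

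The following families appear in the characterizations:
\begin{itemize}
\item {\bf CEMMs}, with $c>0$, $\gamma\in\R$ and weights $\alpha_A>0$ that sum to one:
$$f(I)=c\Big(\sum_{A\in\A}\alpha_AI_A^{\gamma}\Big)^{1/\gamma}\quad(\gamma\neq0),\qquad f(I)=c\prod_{A\in\A}I_A^{\alpha_A}\quad(\gamma=0).$$
For $\gamma<0$ the formula is extended continuously, by the value $0$, to inventories with a zero entry.
\item {\bf LMSRs}, with $b\neq0$ and $c_A\in\R$:
$$f(I)=-b\log\sum_{A\in\A}e^{(c_A-I_A)/b}.$$
\item {\bf Constant sum market makers}, with $c_A>0$: $f(I)=\sum_{A\in\A}c_AI_A$.
\end{itemize}

\subsection{Basic properties of AMMs}
The two invariance axioms ask that equally valued inventories remain so under a common rescaling or a common shift.

\medskip
\noindent{\bf Scale invariance}: If $f(I)=f(J)$ and $\lambda>0$, then $f(\lambda I)=f(\lambda J)$.

\medskip
\noindent{\bf Translation invariance}: If $f(I)=f(J)$, then $f(I+t\one)=f(J+t\one)$ for all $t\in\R$ for which both sides are defined.

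\medskip
It is convenient to measure an inventory by the size of the balanced inventory of equal value. This also takes care of inventories with zero entries.

\begin{lemma}\label{balanced}
Let $f$ be a trading function. For each $I>0$ there is a unique $\mu(I)>0$ with $f(I)=f(\mu(I)\one)$. On positive inventories, $\mu$ is strictly increasing and has the same level sets as $f$. If $\mu$ extends continuously to $\R_+^{\A}$, then $f$ is equivalent to the extension.
\end{lemma}
\begin{proof}
The sets $\{t>0:f(t\one)\leq f(I)\}$ and $\{t>0:f(t\one)\geq f(I)\}$ are nonempty, relatively closed and cover $(0,\infty)$, so they meet. Uniqueness and the second claim hold because $f(t\one)$ is strictly increasing in $t>0$.

For the last claim, suppose that $f(I)<f(J)$. Some $K$ satisfies $f(I)<f(K)<f(J)$, since otherwise the closed sets $\{f\leq f(I)\}$ and $\{f\geq f(J)\}$ would partition $\R_+^{\A}$. Both inequalities persist near $I$ and $J$. Hence $\{(I,J):f(I)=f(J)\}$ is closed, and the identity $f(I)=f(\mu(I)\one)$ passes to the boundary. Continuity also gives $f(0)\leq f(\tfrac t2\one)<f(t\one)$ for $t>0$. So $t\mapsto f(t\one)$ is injective on $[0,\infty)$, and $f$ and $\mu$ have the same level sets.
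\end{proof}

\section{Characterization for more than two assets}\label{multiple}
The axiom common to both characterizations is the following. We impose it only on positive inventories (see Appendix~\ref{boundary}).

\medskip
\noindent{\bf Independence}: For all $\B\subseteq\A$ and $I,J>0$,
$$f(I_{\B},J_{-\B})=f(J)\iff f(I)=f(J_{\B},I_{-\B}).$$

A function on all of $\R^{\A}$ is called independent if this equivalence holds for all real vectors. Both theorems reduce to the next proposition by a change of variables.

\begin{proposition}\label{core}
Let $|\A|>2$. Let $F:\R^{\A}\to\R$ be independent and strictly increasing in each variable, with $F(0)=0$ and $F(x+t\one)=F(x)+t$ for all $x$ and $t$. Then there are $\gamma\in\R$ and weights $\alpha_A>0$ summing to one such that $F=L$, where
$$L(x):=\frac1\gamma\log\sum_{A\in\A}\alpha_Ae^{\gamma x_A}\quad(\gamma\neq0),\qquad L(x):=\sum_{A\in\A}\alpha_Ax_A\quad(\gamma=0).$$
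\end{proposition}

\begin{proof}
The hypotheses give $|F(x)-F(y)|\leq\max_A|x_A-y_A|$, so $F$ is continuous. Throughout, $A,B,C$ denote distinct assets.

\medskip
\noindent\emph{Step 1: Each asset pair is described by a function of one variable.}
Write $x=(a,b,z)$, where $a=x_A$, $b=x_B$ and $z$ lists the other coordinates. By the intermediate value theorem there is a unique $m=m(a,b)$ with $F(a,b,z)=F(m,m,z)$. By independence it does not depend on $z$. It is strictly increasing in $a$ and in $b$, and $m(a+t,b+t)=m(a,b)+t$. Thus
$$m(a,b)=b+g(a-b),\qquad\text{where }g(u)=g_{A,B}(u):=m(u,0).$$
Both $g(u)$ and $u-g(u)=-m(0,-u)$ are strictly increasing. So all chords of $g$ have slopes in $(0,1)$, and $g$ is continuous.

For $h,k>0$, the equality $F(x+he_A)=F(x+ke_B)$ means that $m(a+h,b)=m(a,b+k)$. In terms of the gap $u=x_A-x_B$, this reads
\begin{equation}\label{match}
g(u+h)=k+g(u-k).
\end{equation}
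For fixed $u$, the two sides are continuous, strictly increasing functions of $h$ and of $k$, respectively, and both equal $g(u)$ at zero. Hence every small $h>0$ is matched by a unique $k>0$, and $k\to0$ as $h\to0$.

Let $E_{A,B}(h,k)$ be the set of gaps $u$ that satisfy~\eqref{match}. Since equality is symmetric and transitive, and the gaps $x_A-x_B$ and $x_B-x_C$ can be chosen freely,
\begin{equation}\label{chain}
E_{B,A}(k,h)=-E_{A,B}(h,k),\qquad E_{A,B}(h,k)+E_{B,C}(k,l)\subseteq E_{A,C}(h,l).
\end{equation}

\medskip
\noindent\emph{Step 2: The function $g$ is convex or concave.}
Consider the second difference
$$D(s,d):=g(s+d)-2g(s)+g(s-d).$$
If $D$ has no zero in some strip $\R\times(0,\varepsilon)$, it has constant sign there. If the sign is positive, then $g$ minus an affine function never has a local maximum. So $g$ lies below its chords and is convex. Likewise, $g$ is concave if the sign is negative.

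Otherwise there are zeros $(s,d)$ with $d>0$ arbitrarily small. For such a zero put
$$k:=g(s+d)-g(s)=g(s)-g(s-d)\in(0,d),\qquad h:=d-k.$$
Fix a third asset $C$. If $d$ is small enough, Step~1 provides $l>0$ with $0\in E_{B,C}(k,l)$. We keep the amounts $h,k,l$ attached to $A,B,C$ and omit them from the notation. By~\eqref{match},
\begin{equation}\label{grid}
t+k\in E_{A,B}\iff g(t+d)-g(t)=k.
\end{equation}
So $E_{A,B}$ contains $s+k$ and $s+k-d$. Since $0$ belongs to both $E_{B,C}$ and $E_{C,B}$, we have $E_{A,B}=E_{A,C}$ by~\eqref{chain}. Two more applications of~\eqref{chain} give
$$\pm d\in E_{B,A}+E_{A,C}\subseteq E_{B,C},\qquad\text{and hence}\qquad E_{A,B}\pm d\subseteq E_{A,C}=E_{A,B}.$$
By~\eqref{grid}, it follows that $g(s+jd)=g(s)+jk$ for all integers $j$. Being increasing, $g$ is therefore everywhere within $k<d$ of an affine function. As $d$ can be arbitrarily small, $g$ is a limit of affine functions and so is affine.

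\medskip
\noindent\emph{Step 3: Exchange rates exist and are exponential.}
By Step~2, $g$ has one-sided derivatives $g'_-$ and $g'_+$, which are monotone in the same direction. At $u$ they lie between the slopes of the chords over $[u-1,u]$ and $[u,u+1]$, and hence in $(0,1)$. Rewrite~\eqref{match} as
$$h\cdot\frac{g(u+h)-g(u)}{h}=k\cdot\Big(1-\frac{g(u)-g(u-k)}{k}\Big).$$
With $k$ matched to $h$ at the gap $u$, we see that the exchange rate
\begin{equation}\label{rate}
p_{A,B}(u):=\lim_{h\to0^+}\frac kh=\frac{g'_+(u)}{1-g'_-(u)}
\end{equation}
exists in $(0,\infty)$ for every $u$ and is monotone in $u$. Since $l/h=(k/h)(l/k)$, the relations~\eqref{chain} yield
\begin{equation}\label{pexider}
p_{B,A}(-u)=1/p_{A,B}(u),\qquad p_{A,C}(u+v)=p_{A,B}(u)\,p_{B,C}(v).
\end{equation}

The functions $\sigma_{A,B}(u):=\log\big(p_{A,B}(u)/p_{A,B}(0)\big)$ therefore satisfy
$$\sigma_{A,C}(u+v)=\sigma_{A,B}(u)+\sigma_{B,C}(v).$$
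Setting $v=0$ or $u=0$ shows that replacing either index by a third asset leaves the function unchanged. Such replacements connect all ordered pairs. So all the $\sigma_{A,B}$ are the same function, which is additive and monotone, and hence of the form $\gamma u$.

Fix an asset $Z$, put $\alpha_Z=1$ and $\alpha_A=p_{A,Z}(0)$ for $A\neq Z$, and rescale these weights to sum to one. By~\eqref{pexider} we have $p_{A,B}(0)=\alpha_A/\alpha_B$. Thus
\begin{equation}\label{same}
p_{A,B}(x_A-x_B)=\frac{\alpha_A}{\alpha_B}\,e^{\gamma(x_A-x_B)}=\frac{\partial_AL(x)}{\partial_BL(x)}.
\end{equation}

\medskip
\noindent\emph{Step 4: The exchange rates determine $F$.}
Outside a countable set $g'_-$ and $g'_+$ agree, and by~\eqref{rate} their common value is $p_{A,B}/(1+p_{A,B})$. A monotone function that equals a continuous function on a dense subset of $\R$ equals it everywhere. So $g$ is differentiable, with $g'=(1-g')\,p_{A,B}$.

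With the other coordinates fixed, the level curves of $F$ in the pair $A,B$ are
$$u\mapsto(x_A,x_B)=\big(m+u-g(u),\;m-g(u)\big),\qquad m\in\R.$$
Along such a curve $L$ has derivative $(1-g')\,\partial_AL-g'\,\partial_BL$, which is zero by~\eqref{same}. Hence a swap of two assets that preserves $F$ also preserves $L$.

Finally, take any $x$ and let $t=F(x)=F(t\one)$. If $x\neq t\one$, strict monotonicity gives assets with $x_A>t>x_B$. Move along their level curve towards the gap $u=0$, where the two coordinates meet, and stop when one of them equals $t$. This preserves $F$ and $L$ and increases the number of coordinates equal to $t$. After finitely many such swaps we reach $t\one$. Therefore $L(x)=L(t\one)=t=F(x)$.
\end{proof}

\begin{remark}
The proof uses independence only for sets $\B$ of two assets, so this weaker axiom suffices in both theorems below. For general results on deducing separability from a few overlapping sets, see \citet{gorman1968}.
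\end{remark}

\subsection{Characterization under scale invariance}
Under scale invariance, we apply Proposition~\ref{core} to the logarithms of the inventories.

\begin{theorem}[{\citealp[Theorem~1]{SKM}}]\label{scale}
Let $|\A|>2$. The independent and scale invariant trading functions are exactly those equivalent to a CEMM.
\end{theorem}
\begin{proof}
Both axioms depend only on level sets. A CEMM is homogeneous, and on positive inventories it has the level sets of $\sum_A\alpha_AI_A^\gamma$ or of $\sum_A\alpha_A\log I_A$. So it satisfies both.

Conversely, let $f$ satisfy the axioms and take $\mu$ from Lemma~\ref{balanced}. Scale invariance applied to $f(I)=f(\mu(I)\one)$ gives $\mu(\lambda I)=\lambda\mu(I)$. Also $\mu(\one)=1$, and $\mu$ is strictly increasing and independent. Hence
$$F(x):=\log\mu\big((e^{x_A})_{A\in\A}\big)$$
satisfies the hypotheses of Proposition~\ref{core}. We obtain $\mu(I)=\exp L\big((\log I_A)_{A\in\A}\big)$ for $I>0$, which is the CEMM formula with $c=1$. This CEMM is continuous on $\R_+^{\A}$, so $f$ is equivalent to it by Lemma~\ref{balanced}.
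\end{proof}

\subsection{Characterization under translation invariance}
Under translation invariance, it is enough to extend $\mu$ from the positive inventories to $\R^{\A}$.

\begin{theorem}[{\citealp[Theorem~3]{SKM}}]\label{translation}
Let $|\A|>2$. The independent and translation invariant trading functions are exactly those equivalent to an LMSR or to a constant sum market maker.
\end{theorem}
\begin{proof}
Each of these rules has the level sets of a sum of functions of one variable, and adding $t\one$ changes its value by an amount that depends only on $t$. So it satisfies both axioms.

Conversely, let $f$ satisfy the axioms and take $\mu$ from Lemma~\ref{balanced}. Translation invariance gives $\mu(I+t\one)=\mu(I)+t$ for $I>0$ and $t\geq0$. For $x\in\R^{\A}$, the number
$$F(x):=\mu(x+t\one)-t$$
is therefore the same for all $t$ with $x+t\one>0$. We have $F(0)=0$ and $F(x+s\one)=F(x)+s$ for all real $s$. Any finitely many vectors can be made positive by a common shift, so $F$ inherits strict monotonicity and independence from $\mu$. By Proposition~\ref{core}, $\mu=L$ on positive inventories, and by Lemma~\ref{balanced}, $f$ is equivalent to $L$ on $\R_+^{\A}$. For $\gamma=0$ this is a constant sum market maker. For $\gamma\neq0$ it is the LMSR with $b=-1/\gamma$ and $c_A=b\log\alpha_A$.
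\end{proof}

\appendix
\section{Independence on the Boundary}\label{boundary}
\citet{SKM} state independence without mentioning positivity. Assuming it only for positive inventories weakens the hypothesis from which we derive the functional forms, so those derivations hold under either reading.

Some restriction is needed for the statement that every CEMM is independent. Take three assets, a CEMM with $\gamma\leq0$ such as the constant product rule, and let $\B$ consist of the first asset. Then
$$f(2,0,0)=f(1,0,0)=0,\qquad\text{but}\qquad f(2,1,1)\neq f(1,1,1).$$
The same example works with more assets. In contrast, CEMMs with $\gamma>0$, LMSRs and constant sum rules have, on all of $\R_+^{\A}$, the level sets of a sum of real-valued functions of one variable. Imposing independence on the whole closed orthant would therefore leave Theorem~\ref{translation} unchanged and select exactly the CEMMs with $\gamma>0$ in Theorem~\ref{scale}.

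\end{document}
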